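\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\mI}{{\mathcal I}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\zs}{z_{\mathrm s}}
\newcommand{\zb}{z_{\mathrm b}}
\newcommand{\qb}{q_{\mathrm b}}

\begin{document}

\title{Random contingency tables with arbitrary margins:\\ ratio asymptotics and bottleneck fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniformly random non-negative integer matrices with prescribed row and column sums.
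First, we prove a ratio limit theorem for arbitrary margins. If all margins are at least $K$, then lowering one row sum and one column sum by one multiplies the number of tables by $(1+O(K^{-1/2}))\,z/(1+z)$, where $z$ is the corresponding entry of Barvinok's typical table. The constant is absolute, the exponent is optimal, and nothing is assumed about the dimensions, the density or the balance of the margins. As a consequence, non-bottleneck entries are asymptotically independent and geometric.
Then, we turn to the bottleneck entries, where mass condenses, and settle two conjectures of Dittmer, Lyu and Pak on tables with $n^\delta$ heavy rows and columns. Their central limit conjecture for row sums is true exactly when $\delta<1/2$, and its supercritical part holds for all $0<\delta<1$ after recentering. Their Gaussian conjecture for the corner entry is false, the limit being exponential. For Barvinok's original example, $\delta=0$, the supercritical corner entry is Gaussian, and we find its law throughout the critical window.
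\end{abstract}

\section{Introduction}

A contingency table is a matrix of non-negative integers with given row and column sums, called its \emph{margins}. Such tables record cross-classified data, and they also encode bipartite multigraphs with given degrees. The uniform distribution on the tables with given margins is a reference model in statistics; see Diaconis and Efron \cite{DE} and Diaconis and Gangolli \cite{DG}. Its normalizing constant, the number of tables, has no usable closed form, and every entry is tied to every other through the margins.

Barvinok \cite{B09,B10} proposed to compare a uniform table with a matrix of independent geometric variables. Their means form the \emph{typical table}, the solution of a strictly concave optimization problem. Under a smoothness condition on the margins he proved that sums over a positive fraction of the cells follow the typical table, and he asked what happens to individual entries \cite[Section 1.8]{B10}. He also observed that the typical table can condense. For $n\times n$ tables with row and column sums $(3n,n,\dots,n)$, its corner entry is of order $n$, while all other entries are bounded.

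Three lines of work bear on these questions.
\begin{itemize}
\item Asymptotic enumeration; e.g., Canfield and McKay \cite{CM} for constant margins, Greenhill and McKay \cite{GM} for sparse ones, and Barvinok and Hartigan \cite{BH} when the dimensions are comparable and the typical entries are all of the same order. Such formulas give access to local statistics, as in Chatterjee, Diaconis and Sly \cite{CDS}, but they do not cover condensation.
\item Bounds that hold for all margins; see Barvinok \cite{B09} and Br\"and\'en, Leake and Pak \cite{BLP}. These lose a factor exponential in the number of rows and columns, so they transfer only very unlikely events from the independent model. Lyu and Mukherjee \cite{LM} developed this transference for tame margins, whose typical entries are bounded above and below, and answered Barvinok's question for cloned margins.
\item Computation. Polynomial-time sampling and approximate counting for arbitrary margins were recently announced in \cite{OAI}, and DeSalvo \cite{DeS} gives explicit error bounds that are effective for balanced sparse tables. These results do not identify limit laws for general margins.
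\end{itemize}

The work closest to ours is Dittmer, Lyu and Pak \cite{DLP}. They consider $n$ light and $\lfloor n^\delta\rfloor$ heavy rows and columns, and prove that condensation sets in at an explicit ratio between the two margins. Their method uses averaging over many exchangeable cells. It determines the law of the corner entry only for $\delta>1/2$, and it does not reach the fluctuations of row sums. They state conjectures on both points \cite[Conjectures 3.1 and 3.2]{DLP}, and they conjecture that the transition persists in Barvinok's case $\delta=0$, where their simulations show a normal law in the condensed phase.

Our starting point is an idea from queueing theory. Anselmi, D'Auria and Walton \cite{ADW} analyze congested closed networks without estimating the normalizing constant. They use only \emph{ratios} of neighboring constants, which are throughputs and converge to the solution of a concave program. Inclusion--exclusion then shows that the non-bottleneck queues are independent and geometric. Their network is fixed, and the convergence of the ratios is an input to their argument. For tables, the number of constraints is unbounded and the convergence of the ratios is the main thing to prove. Ratios also drive the enumeration method of Liebenau and Wormald \cite{LW}, which treats nearly regular degree sequences by a contraction argument.

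\subsection{Our contribution.}

The first part of this paper concerns \emph{arbitrary} margins. We prove that the ratios of neighboring normalizing constants are given by the typical table, with an error that depends only on the smallest margin. To our knowledge, no such estimate was known without a regularity or sparsity assumption. The proof bounds all second differences of the logarithm of the normalizing constant. For this we combine the Lorentzian property of Br\"and\'en and Huh \cite{BHuh}, applied to tables as in \cite{BLP,HMMS}, with two reverse inequalities. It follows that the mean table nearly satisfies the optimality conditions of the concave program, and we prove that these conditions are stable, uniformly in the dimensions.

The second part concerns \emph{bottlenecks}, the cells in which mass condenses. We apply the ratio estimates conditionally, in an identity obtained by switching four entries. The result is an approximate Stein equation \cite{Stein}, which gives the fluctuations of the heavy rows for every $\delta\in[0,1)$. We then determine the law of the corner entry. This settles the conjectures of \cite{DLP} described above, partly in the negative. The results of this second part are for the margins studied in \cite{DLP}; we do not give a limit law for bottleneck entries under general margins.

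\subsection{Organization.}

Section~\ref{model} defines the model, the ratios, the typical table and the margins of \cite{DLP}. Section~\ref{results} states the results: ratios and independence in Section~\ref{result1}, heavy rows in Section~\ref{result2}, and the corner entry in Section~\ref{result3}. Their proofs are in Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}, respectively. Two elementary but longer arguments are deferred to the appendices.

\section{Contingency table models.}\label{model}

\subsection{The uniform model and its ratios.}

Let $\mI$ and $\mJ$ be disjoint finite sets of rows and columns. A \emph{line} is a row or a column. Margins $r\in\bZ_+^{\mI}$ and $c\in\bZ_+^{\mJ}$ with equal totals are encoded by the vector $\alpha\in\bZ^{\mI\cup\mJ}$ with $\alpha_i=r_i$ and $\alpha_j=-c_j$, whose coordinates sum to zero. We write $T(\alpha)=T(r,c)\ge1$ for the number of tables with these margins, and put $T(\alpha)=0$ if some margin is negative. Under $\bP=\bP_\alpha$, the table $X=(X_{ij})$ is uniform.

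A \emph{root} is a difference $e_u-e_v$ of unit vectors indexed by lines. For a cell $(i,j)$ let $\partial_{ij}=e_i-e_j$. For $x\in\bZ_+^{\mI\times\mJ}$ let $\partial x=\sum x_{ij}\partial_{ij}$ and $|x|=\sum x_{ij}$. Subtracting $x$ from a table gives the following.

\begin{lemma}\label{shift}
We have $\bP_\alpha(X\ge x)=T(\alpha-\partial x)/T(\alpha)$. Given $X\ge x$, the table $X-x$ has law $\bP_{\alpha-\partial x}$.
\end{lemma}

The role of the throughputs in \cite{ADW} is played by
\begin{equation*}
\Lambda_{ij}(\alpha)=\frac{T(\alpha-\partial_{ij})}{T(\alpha)}=\frac{T(r-e_i,c-e_j)}{T(r,c)}=\bP_\alpha(X_{ij}\ge1).
\end{equation*}

\subsection{The typical table and bottlenecks.}

For positive margins, the typical table $(z_{ij})$ is the unique solution of
\begin{equation*}
\text{maximize}\quad\sum_{i,j}\big[(z_{ij}+1)\log(z_{ij}+1)-z_{ij}\log z_{ij}\big]
\quad\text{subject to}\quad\sum_jz_{ij}=r_i,\quad\sum_iz_{ij}=c_j\quad\text{over}\quad z_{ij}\ge0.
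\end{equation*}
Put $q(z)=z/(1+z)$ and $G(\theta)=1/(e^\theta-1)$, so that $z=G(\theta)$ if and only if $q(z)=e^{-\theta}$. By \cite[Section 2.3]{B10}, there are real numbers $a_i,b_j$ with
\begin{equation}\label{typical}
z_{ij}=G(\theta_{ij}),\qquad\theta_{ij}=a_i+b_j>0.
\end{equation}
A geometric variable $Y$ with mean $z$ satisfies $\bP(Y\ge t)=q(z)^t$ for $t\in\bZ_+$. We write $K$ for the smallest margin and $z_{\max}$ for the largest typical entry. Informally, a cell is a \emph{bottleneck} if the constraint $\theta_{ij}>0$ is nearly tight, so that $z_{ij}$ is large. The relevant threshold turns out to be $z_{ij}\asymp\sqrt K$.

\subsection{Barvinok margins.}

Fix $B,C>0$ and let $1\le k=k(n)=o(n)$. Consider square tables whose first $k$ rows and columns are \emph{heavy}, with sum $H=\lfloor BCn\rfloor$, and whose other $n$ rows and columns are \emph{light}, with sum $L=\lfloor Cn\rfloor$. The case $k=\lfloor n^\delta\rfloor$ is that of \cite{DLP}, and $k=1$ is Barvinok's example.

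A cell lies in the \emph{corner}, the \emph{side} or the \emph{bulk} according as two, one or none of its lines are heavy. By symmetry, the typical table takes three corresponding values $\zc,\zs,\zb$, and
\begin{equation}\label{three}
k\zc+n\zs=H,\qquad k\zs+n\zb=L,\qquad q(\zs)^2=q(\zc)\,q(\zb).
\end{equation}
For a heavy row $i$, let $S_i$ be the sum of its $n$ side entries. Define $S_j'$ likewise for a heavy column $j$. We use the constants
\begin{equation*}
B_c=1+\sqrt{1+1/C},\qquad\zeta=B_cC,\qquad\sigma^2=\zeta(1+\zeta),
\end{equation*}
and note that $q(\zeta)^2=q(C)$. For $B<B_c$, define $z^*$ by $q(z^*)=q(BC)^2/q(C)$. For $B>B_c$, put
\begin{equation*}
\rho=C(B-B_c),\qquad\gamma=\frac{\sigma^2}{2}\Big(\frac{B_c}{1+C}+\frac1\rho\Big)>0.
\end{equation*}

\section{Results on contingency tables.}\label{results}

Theorems~\ref{Tratio} and~\ref{Tindep} hold for all margins. Theorems~\ref{Tclt} and~\ref{Tcorner} concern Barvinok margins as $n\to\infty$.

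\subsection{Ratios and independence of non-bottleneck entries.}\label{result1}

\begin{theorem}\label{Tratio}
There are absolute constants $A$ and $K_0$ such that, for any numbers of rows and columns, any margins with $K\ge K_0$ and any cell $(i,j)$,
\begin{equation*}
\left|\log\frac{T(r-e_i,c-e_j)}{T(r,c)}-\log\frac{z_{ij}}{1+z_{ij}}\right|\le A\min\Big\{\frac1{\sqrt K},\ \frac{1+z_{\max}}{K}\Big\}.
\end{equation*}
\end{theorem}

The order $K^{-1/2}$ is attained; see Theorem~\ref{Tcorner}(d). Large dimensions cannot replace large margins. For instance, if all rows have sum $1$ and there are two columns with equal sums, then $\Lambda_{ij}=1/2$ whereas $q(z_{ij})=1/3$.

\begin{theorem}\label{Tindep}
For each $s\ge1$ there is a constant $A_s$ with the following property. For any positive margins, let $\mS$ be a set of $s$ cells, let $(Y_p:p\in\mS)$ be independent geometric variables with means $z_p$, and put $\omega=1+\max_{p\in\mS}z_p$. Then
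\begin{equation*}
d_{TV}(X_\mS,Y_\mS)\le A_s\Big(\frac{\omega}{\sqrt K}+\frac{\omega^s}{K}\Big).
\end{equation*}
Moreover, for an absolute constant $A$, every cell with $1+z_p\le\sqrt K/A$ satisfies $|\bE X_p/z_p-1|\le A(1+z_p)/\sqrt K$.
\end{theorem}

The bounds involve only the cells under consideration. They remain valid however much mass condenses elsewhere in the table.

\subsection{Fluctuations of the heavy rows.}\label{result2}

For $k=\lfloor n^\delta\rfloor$ and $0<\delta<1$, Conjecture 3.1 of \cite{DLP} asserts that $(S_1-\zeta n)/\sqrt n\Rightarrow N(0,\sigma^2)$ if $B>B_c$, and that $(S_1-BCn)/\sqrt n\to0$ almost surely if $B<B_c$.

\begin{theorem}\label{Tclt}
Let $1\le k=o(n)$.
\begin{itemize}
\item[(a)] If $B>B_c$, then
\begin{equation*}
\frac{S_1-n\zs}{\sigma\sqrt{n\,(1-1/(2k))}}\Rightarrow N(0,1),\qquad\text{and}\qquad n\zs=\zeta n-(\gamma+o(1))k+O(1).
\end{equation*}
\item[(b)] If $B<B_c$ and $k\to\infty$, then $(BCn-S_1)/k\to z^*$ in probability. If $B<B_c$ and $k=\lfloor n^\delta\rfloor$ with $\delta<1/2$, then $(S_1-BCn)/\sqrt n\to0$ almost surely, under any coupling of the tables.
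\end{itemize}
\end{theorem}

Thus both halves of the conjecture are true for $0<\delta<1/2$ and false for $1/2\le\delta<1$. In the latter range, the supercritical half becomes true after centering at the typical table.

\subsection{Convergence of bottleneck entries.}\label{result3}

For $0<\delta<1/2$ and $B>B_c$, Conjecture 3.2 of \cite{DLP} asserts that $X_{11}$ is asymptotically normal, with fluctuations of order $n^{(1-\delta)/2}$ around $\rho n^{1-\delta}$. Part (c) below disproves this for every such $\delta$. Parts (a) and (b) confirm the transition predicted for $\delta=0$.

\begin{theorem}\label{Tcorner}
Let $1\le k=o(n)$.
\begin{itemize}
\item[(a)] If $B<B_c$, then $X_{11}$ converges in total variation to a geometric variable with mean $z^*$.
\item[(b)] If $B>B_c$ and $k=1$, then $(X_{11}-\rho n)/\sqrt n\Rightarrow N(0,\sigma^2/2)$.
\item[(c)] If $B>B_c$ and $k\to\infty$, then $kX_{11}/(\rho n)$ converges weakly to an exponential variable with mean $1$.
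\item[(d)] If $B=B_c+\tau/\sqrt n$ with $\tau\in\bR$ fixed, and $k=1$, then $X_{11}/\sqrt n$ converges weakly to $N(C\tau,\sigma^2/2)$ conditioned to be positive. For $\tau=0$,
\begin{equation*}
\sqrt n\,\big(\log\Lambda_{11}-\log q(z_{11})\big)\longrightarrow\frac{\sqrt2-2/\sqrt\pi}{\sigma}\ne0.
\end{equation*}
\end{itemize}
\end{theorem}

For $k=\lfloor n^\delta\rfloor$ with $\delta>1/2$, parts (a) and (c) are due to \cite{DLP}.

\section{Proofs of main results.}\label{proofs}

\subsection{Analysis of ratios and non-bottleneck entries.}\label{proof1}

We first bound the second differences of $\log T$. We then compare ratios with means, and finally means with the typical table.

We use the following facts from Br\"and\'en and Huh \cite{BHuh}. Let $N$ be the linear operator on polynomials with $N(w^d)=w^d/d!$ for multi-indices $d$. Powers of linear forms with non-negative coefficients are Lorentzian. If $N(f)$ and $N(g)$ are Lorentzian, then so is $N(fg)$ \cite[Corollary 3.8]{BHuh}. If a Lorentzian polynomial is differentiated down to degree two, the Hessian of the result has at most one positive eigenvalue. The next consequence is known \cite{BLP,HMMS}.

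\begin{proposition}\label{lorentz}
Let $\beta\in\bZ^{\mI\cup\mJ}$ have coordinate sum $-2$, with $\beta_i\ge0$ for all rows $i$. Then the matrix $M_{uv}=T(\beta+e_u+e_v)$, indexed by lines, has at most one positive eigenvalue.
\end{proposition}
\begin{proof}
For a large integer $D$, let $f=\prod_{i,j}\sum_{t=0}^Dw_i^tw_j^{D-t}$. The operator $N$ maps each factor to $(w_i+w_j)^D/D!$, so $N(f)$ is Lorentzian. If the margins are at most $D$, the coefficient of $\prod_iw_i^{r_i}\prod_jw_j^{|\mI|D-c_j}$ in $f$ is $T(r,c)$. Differentiate $N(f)$ a total of $\beta_i$ times in each $w_i$ and $|\mI|D+\beta_j$ times in each $w_j$. The result is a quadratic form with Hessian $M$.
\end{proof}

\begin{lemma}\label{tail}
For any margins and any cell, $t\mapsto\bP(X_{ij}\ge t)$ is log-concave on $\bZ_+$. With $\Lambda=\Lambda_{ij}$ and $\bar x=\bE X_{ij}$,
\begin{equation*}
\bP(X_{ij}\ge t)\le\Lambda^t,\qquad q(\bar x)\le\Lambda\le\bar x,\qquad\bar x\,\bP(X_{ij}=1)\le\Lambda^2,\qquad\bE X_{ij}^2\le\bar x+2\bar x^2.
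\end{equation*}
\end{lemma}
\begin{proof}
Write $Q_t=\bP(X_{ij}\ge t)$. Suppose $t\ge1$ and $Q_{t+1}>0$, and apply Proposition~\ref{lorentz} to $\beta=\alpha-t\partial_{ij}-e_i-e_j$. The principal minor on $\{i,j\}$ is non-positive, which says that $Q_t^2\ge Q_{t-1}Q_{t+1}$. Since $Q_0=1$, we get $Q_t\le\Lambda^t$, and summing gives $q(\bar x)\le\Lambda$. The bound $\Lambda\le\bar x$ is Markov's inequality. If $\Lambda>0$, summing $Q_t\le\Lambda(Q_2/\Lambda)^{t-1}$ gives $\bar x(\Lambda-Q_2)\le\Lambda^2$. Finally, summing $Q_{t+t'}\le Q_tQ_{t'}$ over $t,t'\ge1$ gives $\bE X_{ij}(X_{ij}-1)/2\le\bar x^2$.
\end{proof}

Call $\beta$ \emph{regular} if it satisfies the hypotheses of Proposition~\ref{lorentz} and $\beta_j\le-2$ for all columns $j$. Then all entries of $M$ are positive. For vectors $g,g'$ with coordinate sum zero, define
\begin{equation*}
\langle g,g'\rangle=-\sum_{u,v}g_ug'_v\log M_{uv},\qquad d(u,v)=\langle e_u-e_v,e_u-e_v\rangle=\log\frac{M_{uv}^2}{M_{uu}M_{vv}}.
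\end{equation*}
For roots $g=e_u-e_{u'}$ and $g'=e_v-e_{v'}$, and $\alpha=\beta+e_{u'}+e_{v'}$, the definition reads
\begin{equation}\label{mixed}
\langle g,g'\rangle=\log\frac{T(\alpha+g)\,T(\alpha+g')}{T(\alpha)\,T(\alpha+g+g')}.
\end{equation}
The following lemma is classical; see Bapat and Raghavan \cite[Chapter 4]{BR}.

\begin{lemma}\label{psd}
For regular $\beta$, the form $\langle\cdot,\cdot\rangle$ is positive semidefinite. In particular, $\sqrt d$ satisfies the triangle inequality.
\end{lemma}
\begin{proof}
Fix a line $o$. Since $M_{oo}>0$, the Schur complement of this entry in $M$ is negative semidefinite. Hence the matrix $P_{uv}=1-M_{uv}M_{oo}/(M_{uo}M_{vo})$ is positive semidefinite. Its diagonal entries are less than $1$, so all $|P_{uv}|<1$. By the Schur product theorem, the matrix $-\log(1-P_{uv})=\sum_{t\ge1}P_{uv}^t/t$ is positive semidefinite. On vectors with coordinate sum zero, it defines the same form as $-\log M_{uv}$.
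\end{proof}

Upper bounds on $d$ start from tables with two lines. For $s_1,s_2,\ldots,s_m\in\bZ_+$ with sum $s$, let
\begin{equation}\label{fdef}
f(t)=\#\Big\{x\in\bZ^m:\ 0\le x_l\le s_l,\ \sum_lx_l=t\Big\}.
\end{equation}
As a convolution of uniform sequences, $f$ is log-concave, has no internal zeros, and is symmetric about $s/2$. The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{twoline}
\begin{itemize}
\item[(a)] If $0\le t\le s/2$ and $x$ is uniform on the set in \eqref{fdef}, then $\bE x_l\le s_l/2$ for all $l$.
\item[(b)] If $1\le t\le s-1$, then $f(t)^2\le e^{6/\min(t,s-t)}f(t-1)f(t+1)$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{curv}
Suppose that all margins of $\alpha$ are at least $K\ge2$. Then, for any roots $g,g'$,
\begin{equation*}
\left|\log\frac{T(\alpha+g)\,T(\alpha+g')}{T(\alpha)\,T(\alpha+g+g')}\right|\le\frac{20}{K-1}.
\end{equation*}
For $g=g'=-\partial_{ij}$, it suffices that $r_i$ and all column sums are at least $K$.
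\end{proposition}
\begin{proof}
Let $\beta$ be regular, and put $\nu_i=\beta_i+1$ for rows and $\nu_j=-\beta_j-1$ for columns. We bound $d$ in two cases.

\emph{Parallel lines.} Let $i\ne i'$ be rows. In $\beta+e_i+e_{i'}$ they have sums $\nu_i$ and $\nu_{i'}$. Fix all other rows, and let $s_l$ be what remains of the sum of column $l$. The numbers of completions counted by $M_{ii'}$, $M_{ii}$ and $M_{i'i'}$ are $f(\nu_i)$, $f(\nu_i+1)$ and $f(\nu_i-1)$. We sum over the other rows, using Lemma~\ref{twoline}(b) and the Cauchy--Schwarz inequality. The same argument applies to columns, and so
\begin{equation}\label{parallel}
d(u,v)\le6/\min(\nu_u,\nu_v)\qquad\text{if $u,v$ are two rows or two columns.}
\end{equation}

\emph{A row and a column.} Fix a row $i$, and let $\nu$ be the minimum of $\nu_i$ and all the $\nu_j$, $j\in\mJ$. Work under $\bP_{\beta+2e_i}$, where row $i$ has sum $r=\nu_i+1$. Put $I_j=1\{X_{ij}\ge1\}$, $\Lambda_j=\bE I_j$ and $\bar x_j=\bE X_{ij}$. By Lemma~\ref{shift} and \eqref{mixed},
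\begin{equation*}
\bE I_jI_{j'}=\Lambda_j\Lambda_{j'}e^{-\langle\partial_{ij},\partial_{ij'}\rangle}+1\{j=j'\}\,\bP(X_{ij}=1).
\end{equation*}
The third inequality of Lemma~\ref{tail} therefore gives
\begin{equation*}
0\le\Var\Big(\sum_j\frac{\bar x_j}{\Lambda_j}I_j\Big)\le\sum_{j,j'}\bar x_j\bar x_{j'}\big(e^{-\langle\partial_{ij},\partial_{ij'}\rangle}-1\big)+\sum_j\bar x_j.
\end{equation*}
Since $\sum_j\bar x_j=r$, some pair $j,j'$ has $1-e^{-\langle\partial_{ij},\partial_{ij'}\rangle}\le1/r$, and hence $\langle\partial_{ij},\partial_{ij'}\rangle\le1/\nu$. By \eqref{parallel},
\begin{equation*}
d(i,j)+d(i,j')=2\langle\partial_{ij},\partial_{ij'}\rangle+d(j,j')\le8/\nu.
\end{equation*}
One of the two terms on the left is at most $4/\nu$. The triangle inequality now gives $d(i,l)\le(2+\sqrt6)^2/\nu\le20/\nu$ for every column $l$.

To finish, take $\beta=\alpha-e_{u'}-e_{v'}$ as in \eqref{mixed}. It is regular, and $\nu_u\ge K-1$ for every line $u$ whose margin is at least $K$. The Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle$ gives both assertions.
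\end{proof}

Proposition~\ref{curv} controls the change of $\log\Lambda_p$ when $\alpha$ moves by one root. From now on we put $\kappa=40/K$.

\begin{lemma}\label{expand}
If all margins are at least $K\ge4$ and $|x|\le K/2$, then
\begin{equation}\label{expandeq}
\Big|\log\bP_\alpha(X\ge x)-\sum_px_p\log\Lambda_p(\alpha)\Big|\le\kappa|x|^2,\qquad\big|\log\Lambda_p(\alpha-\partial x)-\log\Lambda_p(\alpha)\big|\le2\kappa|x|.
\end{equation}
If $x$ is supported on one cell $(i,j)$, the first bound only requires $r_i$ and all column sums to be at least $K$.
\end{lemma}
\begin{proof}
Subtract $x$ one unit at a time. The margins stay at least $K/2$, so each step changes $\log\Lambda_p$ by at most $20/(K/2-1)\le2\kappa$. This is the second bound. The first follows on writing $T(\alpha-\partial x)/T(\alpha)$ as a product of $|x|$ successive ratios.
\end{proof}

We now compare the ratio of a cell with its mean. Define $h_{ij}$ and $\tilde\theta_{ij}$ by
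\begin{equation*}
\Lambda_{ij}=e^{-h_{ij}},\qquad\bE X_{ij}=G(\tilde\theta_{ij}).
\end{equation*}

\begin{proposition}\label{mean}
If $r_i$ and all column sums are at least $K\ge120$, then
\begin{equation*}
0\le\tilde\theta_{ij}-h_{ij}\le\min\big\{\tilde\theta_{ij},\ \kappa(1+2\bE X_{ij})\big\}.
\end{equation*}
\end{proposition}
\begin{proof}
Drop the indices, and put $\bar x=\bE X$ and $\Delta=\tilde\theta-h$. Lemma~\ref{tail} gives $\Delta\ge0$, and $\Delta\le\tilde\theta$ because $h\ge0$. With $\Delta'=\min(\Delta,1)$, we have
\begin{equation*}
\bP(X\ge t)\ge e^{-\tilde\theta t}(1+\Delta't-\kappa t^2),\qquad t\ge1.
\end{equation*}
For $t\le K/2$ this follows from Lemma~\ref{expand}, and for larger $t$ the right side is negative. Sum over $t\ge1$. Both $\bP(X\ge t)$ and $e^{-\tilde\theta t}$ sum to $\bar x$, so
\begin{equation*}
\Delta'\le\kappa\,\frac{\sum_tt^2e^{-\tilde\theta t}}{\sum_tte^{-\tilde\theta t}}=\kappa(1+2\bar x).
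\end{equation*}
If the right side is less than $1$, then $\Delta=\Delta'$. Otherwise $\bar x\ge1$, so $\Delta\le\tilde\theta\le\log2$ and again $\Delta=\Delta'$.
\end{proof}

The mean table has exactly the prescribed margins, and we shall see that it nearly has the form \eqref{typical}. The next proposition, proved in Appendix~\ref{appB}, shows that this forces it to be close to the typical table.

\begin{proposition}\label{stable}
There are absolute constants $A$ and $\eta_0$ such that the following holds for $0<\eta\le\eta_0$. Let $\theta_{ij}=a_i+b_j>0$ and $\tilde\theta_{ij}>0$ be such that the matrices $G(\theta_{ij})$ and $G(\tilde\theta_{ij})$ have the same row and column sums. Suppose that
\begin{equation*}
\tilde\theta_{ij}-\theta_{ij}=u_i-v_j+\varepsilon_{ij},\qquad|\varepsilon_{ij}|\le\min\big\{\eta,\ \eta^2(1+1/\tilde\theta_{ij})\big\}.
\end{equation*}
Then $|u_i-v_j|\le A\min\{\eta,\ \eta^2(1+1/\theta_{\min})\}$ for all $i,j$, where $\theta_{\min}=\min_{i,j}\theta_{ij}$.
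\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tratio}]
Fix a cell $(i_0,j_0)$. Apply Proposition~\ref{curv} at $\alpha-\partial_{i_0j_0}$, with $g=e_{i_0}-e_i$ and $g'=e_j-e_{j_0}$. This gives
\begin{equation*}
|h_{ij}-h_{ij_0}-h_{i_0j}+h_{i_0j_0}|\le20/(K-2)\le\kappa.
\end{equation*}
With $u_i=h_{ij_0}-a_i$ and $v_j=b_j+h_{i_0j_0}-h_{i_0j}$, this says that
\begin{equation}\label{huv}
|h_{ij}-\theta_{ij}-(u_i-v_j)|\le\kappa.
\end{equation}
Define $\varepsilon_{ij}$ as in Proposition~\ref{stable}. Since $G(\theta)\le1/\theta$, Proposition~\ref{mean} yields
\begin{equation*}
|\varepsilon_{ij}|\le\kappa+\min\big\{\tilde\theta_{ij},\ \kappa(1+2/\tilde\theta_{ij})\big\}\le\min\big\{2\kappa+\sqrt{2\kappa},\ 2\kappa(1+1/\tilde\theta_{ij})\big\}.
\end{equation*}
For large $K$, the hypotheses of Proposition~\ref{stable} thus hold with $\eta=2\sqrt\kappa$. Its conclusion, together with \eqref{huv} and $1/\theta_{\min}\le1+z_{\max}$, proves the theorem. We also obtain
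\begin{equation}\label{thetatilde}
|\tilde\theta_{ij}-\theta_{ij}|=O(K^{-1/2}).
\end{equation}
\end{proof}

With the ratios in hand, we follow the factorization and the inclusion--exclusion step of \cite{ADW}.

\begin{proof}[Proof of Theorem~\ref{Tindep}]
Constants may depend on $s$, and we may assume that $K$ is large. Write $q_p=q(z_p)$, and let $x$ be supported on $\mS$ with $|x|\le\sqrt K$. By Lemma~\ref{shift},
\begin{equation*}
\bP_\alpha(X_\mS=x)=\bP_\alpha(X\ge x)\ \bP_{\alpha-\partial x}(X_\mS=0).
\end{equation*}
By Theorem~\ref{Tratio} and Lemma~\ref{expand}, the first factor is $\exp(O(|x|/\sqrt K))\prod_pq_p^{x_p}$, and $\Lambda_p':=\Lambda_p(\alpha-\partial x)=q_p+O(K^{-1/2})$. Applying Lemma~\ref{expand} at $\alpha-\partial x$, the second factor equals
\begin{equation*}
\sum_{\mathcal U\subseteq\mS}(-1)^{|\mathcal U|}\,\bP_{\alpha-\partial x}(X_p\ge1\text{ for all }p\in\mathcal U)=\prod_{p\in\mS}(1-\Lambda_p')+O(1/K).
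\end{equation*}
Since $1-q_p\ge1/\omega$, we obtain, for some $A_s'\ge1$,
\begin{equation*}
\bP(X_\mS=x)\ge\bP(Y_\mS=x)\Big(1-A_s'\Big(\frac{|x|+\omega}{\sqrt K}+\frac{\omega^s}K\Big)\Big).
\end{equation*}
This inequality is trivial for $|x|>\sqrt K$. Summing the deficits over $x$ and using $\bE|Y_\mS|\le s\omega$ gives the first claim. The second follows from \eqref{thetatilde} and the identity $z_p/\bE X_p=1+(1+z_p)(e^{\tilde\theta_p-\theta_p}-1)$.
\end{proof}

We record a variance bound for later use.

\begin{lemma}\label{variance}
Let $\lambda<1$ and $K\ge4$. If $\Lambda_p\le\lambda$ for all $p\in\mS$, then $\Var(\sum_{p\in\mS}X_p)\le A_\lambda(|\mS|+|\mS|^2/K)$, where $A_\lambda$ depends only on $\lambda$.
\end{lemma}
\begin{proof}
Each variance is bounded by Lemma~\ref{tail}. For $p\ne p'$, the covariance is the sum over $t,t'\ge1$ of
\begin{equation*}
\bP(X_p\ge t,X_{p'}\ge t')-\bP(X_p\ge t)\,\bP(X_{p'}\ge t').
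\end{equation*}
If $t+t'\le\sqrt K$, this is $O(\lambda^{t+t'}(t+t')^2/K)$ by Lemma~\ref{expand}. Otherwise it is at most $\lambda^{\max(t,t')}$ in absolute value. So the covariance is $O_\lambda(1/K)$.
\end{proof}

\subsection{Proof of the central limit theorem.}\label{proof2}

We now work with Barvinok margins, for which $K\asymp n$. Implicit constants may depend on $B$, $C$ and a test function, but not on $n$ or $k$. Lemmas~\ref{basic}(a) and~\ref{switch} also hold, with the same proofs, when $B=B_c+\tau/\sqrt n$. Fix a light row $u$ and a light column $v$, and let $R$ be the sum of the bulk entries of row $u$. The limits of $\zc$ and $\zs$ below were found in \cite{B10,DLP}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] We have $\bE S_1=n\zs+O(\sqrt n)$, $\Var S_1=O(n)$ and $\Var R=O(k)$.
\item[(b)] If $B<B_c$, then $\zc\to z^*$.
\item[(c)] If $B>B_c$, then $n\zs=\zeta n-(\gamma+o(1))k+O(1)$.
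\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{three}, $\zs\le H/n$ is bounded and $\zb\to C$. By Theorem~\ref{Tratio}, the ratios of the side cells are bounded away from $1$. Part (a) now follows from Theorem~\ref{Tindep} and Lemma~\ref{variance}, since $L-R$ is a sum of $k$ side entries.

If $B<B_c$, then $\limsup q(\zc)\le q(BC)^2/q(C)<1$. So $\zc$ is bounded, $\zs\to BC$, and (b) follows.

Suppose $B>B_c$. From $q(\zs)^2<q(\zb)$ we get $\limsup\zs\le\zeta$. Hence $\zc\to\infty$, so $\zs\to\zeta$ and $\zc\sim\rho n/k$. Take logarithms in the last equation of \eqref{three}, and use $(\log q)'(z)=1/(z(1+z))$ and $\zb=C-k\zs/n+O(1/n)$. This gives
\begin{equation*}
(2+o(1))\frac{\zs-\zeta}{\sigma^2}=-(1+o(1))\frac kn\Big(\frac{\zeta}{C(1+C)}+\frac1\rho\Big)+O(1/n),
\end{equation*}
which is (c).
\end{proof}

An error of order $n^{-1/2}$ in the ratios is too large for a central limit theorem. However, conditioning on the heavy columns removes the bottleneck, and the error then drops to order $1/n$. The next lemma combines this observation with a switching.

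\begin{lemma}\label{switch}
Let $(i,j)$ be a corner cell and $\psi$ a real function on $\bZ^2$. Put
\begin{equation*}
\Psi=\psi(X_{ij},S_1),\qquad\Psi^-=1\{X_{ij}\ge1\}\,\psi(X_{ij}-1,\,S_1+1\{i=1\}).
\end{equation*}
Then
\begin{equation*}
\bE\big[\Psi^-q(R/n)\big]=\bE\big[\Psi\,q(S_i/n)\,q(S_j'/n)\big]+O\big((\bE|\Psi|+\bE|\Psi^-|)/n\big).
\end{equation*}
\end{lemma}
\begin{proof}
Consider first any uniform table with $n$ columns, all of sum $L$, and a row of sum $r\le\max(H,L)$. Each entry of this row has mean $r/n$. Its ratio $\Lambda$ satisfies
\begin{equation}\label{equal}
\Lambda=q(r/n)+O(1/n).
\end{equation}
Indeed, if $r<120$, both terms are $O(1/n)$. Otherwise, Lemma~\ref{tail} and Proposition~\ref{mean} give
\begin{equation*}
0\le\Lambda-q(r/n)\le\Lambda(\tilde\theta-h)\le\frac rn\cdot\frac{40(1+2r/n)}{\min(r,L)}=O(1/n).
\end{equation*}

Now subtract $1$ from the cells $(i,j)$ and $(u,v)$, and add $1$ to the cells $(i,v)$ and $(u,j)$. This maps the tables with $X_{ij},X_{uv}\ge1$ bijectively onto those with $X_{iv},X_{uj}\ge1$. It raises $S_i$ by one and leaves the other $S_{i'}$ unchanged. Hence
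\begin{equation*}
\bE\big[\Psi^-1\{X_{uv}\ge1\}\big]=\bE\big[\Psi\,1\{X_{iv}\ge1\}\,1\{X_{uj}\ge1\}\big].
\end{equation*}
Condition on the heavy columns. They determine $\Psi$, $\Psi^-$, $X_{uj}$, $S_i$ and $R$, and the light columns form a uniform table to which \eqref{equal} applies. So we may replace $1\{X_{uv}\ge1\}$ by $q(R/n)$, and $1\{X_{iv}\ge1\}$ by $q(S_i/n)$, within the stated error. On the right side, now condition on the heavy rows instead. They determine $\Psi$, $S_i$ and $S_j'$, and the transpose of \eqref{equal} replaces $1\{X_{uj}\ge1\}$ by $q(S_j'/n)$.
\end{proof}

Assume $B>B_c$, and put
\begin{equation*}
\bar s=\frac{\bE S_1}n,\qquad\xi_i=\frac{S_i-n\bar s}{\sqrt n},\qquad\bar S=\frac1k\sum_iS_i=\frac1k\sum_jS_j',\qquad\bar\xi=\frac{\bar S-n\bar s}{\sqrt n}.
\end{equation*}
The two averages agree because both equal $H$ minus $1/k$ times the corner total. By Lemma~\ref{basic}, $\bar s\to\zeta$, and $\xi_i$ and $\bar\xi$ have bounded second moments.

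\begin{proposition}\label{stein}
We have $\bE S_1=n\zs+O(\sqrt k)$. If $f$, $f'$ and $f''$ are bounded, then, uniformly over heavy rows $i$,
\begin{equation}\label{steineq}
\bE\big[f(\xi_1)(\xi_i+\bar\xi)\big]=1\{i=1\}\,\sigma^2\,\bE f'(\xi_1)+o(1).
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{switch} with $\Psi=(X_{ij}+1)f(\xi_1)$, and sum over the heavy columns $j$. The errors add up to $O(1)$, because $\sum_jX_{ij}=H-S_i\le H$. By Lemma~\ref{basic}(a), replacing $q(R/n)$ by the constant $\qb=q(\bE R/n)=q((L-k\bar s)/n)$ costs $O(\sqrt k)$. Thus
\begin{equation}\label{st1}
\qb\,\bE\Big[f\Big(\xi_1+\frac{1\{i=1\}}{\sqrt n}\Big)(H-S_i)\Big]=\bE\Big[f(\xi_1)\,q(S_i/n)\sum_j(X_{ij}+1)\,q(S_j'/n)\Big]+O(\sqrt k).
\end{equation}

We first replace each $S_j'$ by $\bar S$. Put $D_j=S_j'-\bar S$, so that $\sum_jD_j=0$ and $\bE D_j^2=O(n)$. The sum in \eqref{st1} equals
\begin{equation}\label{st2}
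(H-S_i+k)\,q(\bar S/n)+\frac{q'(\bar S/n)}n\sum_jX_{ij}D_j+O\Big(\frac1{n^2}\sum_j(X_{ij}+1)D_j^2\Big).
\end{equation}
The heavy rows are exchangeable, so $\bE[X_{ij}D_j^2]\le(H/k)\,\bE D_j^2$. Hence the last term has mean $O(1)$.

For the middle term, let $\mG$ be generated by the entries outside the corner. Given $\mG$, the corner is a uniform table with column sums $H-S_j'$. Lemma~\ref{twoline}(a), applied to two of its columns given the others, shows that $\bE[X_{ij}|\mG]\le\bE[X_{ij'}|\mG]$ whenever $D_j\ge D_{j'}$. By Chebyshev's sum inequality, $U_i:=\sum_j\bE[X_{ij}|\mG]D_j\le0$ for every $i$. Also $\sum_iU_i=\sum_j(H-S_j')D_j=-\sum_jD_j^2$. Exchangeability now gives $\bE|U_i|=O(n)$. The other factors are bounded and $\mG$-measurable, so the middle term of \eqref{st2} contributes $O(1)$ to \eqref{st1}.

Write $H-S_i=n\rho_n-\sqrt n\,\xi_i$, where $\rho_n=H/n-\bar s\to\rho$. Abbreviate $q=q(\bar s)$, $q'=q'(\bar s)$ and $f=f(\xi_1)$. Taylor expansion of both sides of \eqref{st1} gives
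\begin{align}
&n\rho_n\qb\,\bE f+\sqrt n\,\qb\big(1\{i=1\}\rho_n\bE f'-\bE[f\xi_i]\big)\notag\\
&\qquad=(n\rho_n+k)q^2\,\bE f+\sqrt n\,\big((\rho_n+k/n)\,qq'\,\bE[f(\xi_i+\bar\xi)]-q^2\,\bE[f\xi_i]\big)+O(\sqrt k).\label{st3}
\end{align}
The choice $f=1$ yields
\begin{equation}\label{st4}
n\rho_n\qb=(n\rho_n+k)q^2+O(\sqrt k),
\end{equation}
and in particular $\qb-q^2\to0$. Subtract $\bE f$ times \eqref{st4} from \eqref{st3}, and divide by $\sqrt n$. Since $k=o(n)$ and $q/q'=\bar s(1+\bar s)\to\sigma^2$, we obtain \eqref{steineq}.

Finally, consider
\begin{equation*}
\Omega(y)=2\log q(y)-\log q\Big(\frac{L-ky}n\Big)+\log\Big(1+\frac k{H-ny}\Big).
\end{equation*}
We have $\Omega(\zs)=0$ by \eqref{three}, and $\Omega(\bar s)=O(\sqrt k/n)$ by \eqref{st4}. All three terms of $\Omega$ are increasing, and $\Omega'(y)\ge2/(y(1+y))$. Therefore $\bar s-\zs=O(\sqrt k/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclt}]
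(a) Averaging \eqref{steineq} over $i$ gives $2\bE[f(\xi_1)\bar\xi]=\sigma^2\bE f'(\xi_1)/k+o(1)$. Substituting this in the case $i=1$, we find
\begin{equation*}
\bE[\xi_1f(\xi_1)]=\sigma^2\Big(1-\frac1{2k}\Big)\bE f'(\xi_1)+o(1).
\end{equation*}
Pass to a subsequence along which $\sigma^2(1-1/(2k))\to V$ and $\xi_1$ converges weakly. Second moments are bounded, so the equation passes to the limit. Taking sines and cosines for $f$ shows that the limiting characteristic function solves $\phi'(t)=-Vt\phi(t)$. Hence the limit is $N(0,V)$. The centering follows from Proposition~\ref{stein} and Lemma~\ref{basic}(c).

(b) We have $BCn-S_1=\sum_{j\le k}X_{1j}+O(1)$. By Lemma~\ref{basic}(b) and Theorems~\ref{Tratio} and~\ref{Tindep}, $\bE X_{11}\to z^*$ and $\Lambda_{11}\le\lambda<1$ for large $n$. By Lemma~\ref{variance}, the sum has variance $O(k)$, which proves the first claim. By Lemma~\ref{tail}, the sum exceeds $\epsilon\sqrt n$ with probability at most $k\lambda^{\epsilon\sqrt n/k}$. This is summable in $n$ when $\delta<1/2$, and the Borel--Cantelli lemma proves the second claim.
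\end{proof}

\subsection{Proof of convergence of bottleneck entries.}\label{proof3}

When $k\to\infty$, the sum $X_{11}+X_{21}$ is split almost uniformly between its two cells. To show this we need one more property of \eqref{fdef}.

\begin{lemma}\label{flat}
Let $f$ be as in \eqref{fdef}, and let $V=\sum_ls_l(s_l+2)/12$. If $w\ge1$ is an integer and $w^2/V\to0$, then $f(t)/\max f\to1$ uniformly over integers $t$ with $|t-s/2|\le w$.
\end{lemma}
\begin{proof}
The number $V$ is the variance of the law proportional to $f$. The sequence $g(l)=f(\lceil s/2\rceil+l)$, $l\ge0$, is non-increasing and log-concave. Suppose that $g(w)\le e^{-\epsilon}g(0)$ for some $\epsilon\in(0,1]$. Then $g(l)\le g(w)e^{-\epsilon(l-w)/w}$ for $l\ge w$, while $\sum_lg(l)\ge wg(w)$. Hence $\sum_ll^2g(l)/\sum_lg(l)=O(w^2/\epsilon^3)$. By the symmetry of $f$, this gives $V=O(w^2/\epsilon^3)$. For fixed $\epsilon$, this eventually contradicts $w^2/V\to0$.
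\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcorner}]
Part (a) follows from Lemma~\ref{basic}(b) and Theorem~\ref{Tindep}. Part (b) follows from Theorem~\ref{Tclt}(a), because $X_{11}=H-S_1$ when $k=1$.

(c) Put $\mu=\bE X_{11}=(H-\bE S_1)/k$, so that $\mu\sim\rho n/k\to\infty$. By Lemma~\ref{tail}, $\bE X_{11}^2=O(\mu^2)$. Condition on all rows except the first two, and put $s_j=X_{1j}+X_{2j}$. The conditional probability that $X_{11}=t$ is proportional to $f(H-t)$ for $0\le t\le s_1$. Here $f$ is given by \eqref{fdef} for the columns $j\ne1$, and it is symmetric about $H-s_1/2$. The Cauchy--Schwarz inequality over the heavy columns gives
\begin{equation*}
V\ge\frac{(2H-S_1-S_2-s_1)^2}{12k}.
\end{equation*}
With probability tending to one, the right side is at least $k\mu^2/12$. Since $\bE s_1=2\mu$, it follows that $(s_1+1)^2/V\to0$ in probability. By Lemma~\ref{flat}, the total variation distance $\pi$ between the conditional law of $X_{11}$ and the uniform law on $\{0,\dots,s_1\}$ tends to zero in probability.

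For a uniform variable $U$ on this set and $x\in\bZ_+$, we have $\bE[(s_1-U)1\{U\ge x\}]=\bE(U-x)^+$. Also $\bE[s_1\pi]=o(\mu)$, by the Cauchy--Schwarz inequality. Hence, uniformly in $x$,
\begin{equation*}
\bE(X_{11}-x)^+=\bE\big[X_{21}1\{X_{11}\ge x\}\big]+o(\mu).
\end{equation*}
Rows $2,\dots,k$ are exchangeable, so $X_{21}$ may be replaced on the right by $(H-S_1'-X_{11})/(k-1)$. This variable is within $o(\mu)$ of $\mu$ in $L^1$, since $H-S_1'$ has mean $k\mu$ and variance $O(n)$. Therefore
\begin{equation*}
\bE(X_{11}-x)^+=\mu\,\bP(X_{11}\ge x)+o(\mu).
\end{equation*}
Any weak limit $W$ of $X_{11}/\mu$ thus has mean $1$ and satisfies $\bE(W-y)^+=\bP(W\ge y)$ for almost every $y>0$. The left side has derivative $-\bP(W\ge y)$ almost everywhere, so it equals $e^{-y}$.

(d) Here $H=\zeta n+C\tau\sqrt n+O(1)$ and $\zb=C+O(1/n)$. If $\zc\ge\sqrt n$, then \eqref{three} gives $\zs\ge\zeta-O(n^{-1/2})$. So $\zc=H-n\zs=O(\sqrt n)$ in every case. By Lemmas~\ref{basic}(a) and~\ref{tail}, the variable $W=X_{11}/\sqrt n$ has bounded second moment.

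Let $f$ be bounded with two bounded derivatives, and apply Lemma~\ref{switch} with $\Psi=f(W)$. We have $\bE|q(R/n)-q(C)|=O(1/n)$. Moreover $S_1=S_1'=H-X_{11}$, so
\begin{equation*}
q(S_1/n)\,q(S_1'/n)=q(C)\Big(1+\frac{2(C\tau-W)}{\sigma^2\sqrt n}+O\Big(\frac{1+W^2}n\Big)\Big).
\end{equation*}
Put $p_n=\sqrt n\,\bP(X_{11}=0)$. Expanding $\Psi^-=1\{X_{11}\ge1\}f(W-n^{-1/2})$, we obtain
\begin{equation*}
\bE f'(W)+p_nf(-n^{-1/2})=\frac2{\sigma^2}\bE\big[f(W)(W-C\tau)\big]+O(n^{-1/2}).
\end{equation*}
The choice $f=1$ shows that $p_n$ is bounded. Pass to a subsequence along which $p_n\to p$ and the law of $W$ converges to some $m$. In the sense of distributions on $\bR$,
\begin{equation*}
m'+2\sigma^{-2}(y-C\tau)\,m=p\,\delta_0,
\end{equation*}
where $\delta_0$ is the unit mass at zero. Since $m$ vanishes on $(-\infty,0)$, it has density $p\exp\big((C^2\tau^2-(y-C\tau)^2)/\sigma^2\big)$ on $[0,\infty)$. Total mass one determines $p$, and the first claim follows.

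For $\tau=0$ we get $p=2/(\sigma\sqrt\pi)$, so $\sqrt n\log\Lambda_{11}\to-2/(\sigma\sqrt\pi)$. On the other hand, \eqref{three} with $\zs=\zeta-\zc/n+O(1/n)$ gives
\begin{equation*}
\log(1+1/\zc)=\frac{2\zc}{\sigma^2n}+O(1/n).
\end{equation*}
Hence $\zc\sim\sigma\sqrt{n/2}$ and $\sqrt n\log q(\zc)\to-\sqrt2/\sigma$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{twoline}.}\label{appA}

Write $\bE_t$ for expectation when $x$ is uniform on the set in \eqref{fdef}. Let $f_l$ be the counting function of the coordinates other than $l$. The probability that $x_l=y$ is proportional to $f_l(t-y)$ for $0\le y\le s_l$. This is a non-increasing function of $|y-y_0|$, where $y_0=t-(s-s_l)/2$.

If $t\le s/2$, then $y_0\le s_l/2$, and so:
\begin{itemize}
\item[(i)] for $y\le s_l/2$, the value $y$ is at least as likely as $s_l-y$;
\item[(ii)] the probabilities are non-increasing on $y\ge s_l/2$.
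\end{itemize}
Part (a) follows from (i).

For (b), we may assume $t\le s/2$ by symmetry. Put
\begin{equation*}
\varphi_l(y)=\min(y,\,s_l+1-y),\qquad\Phi(x)=\sum_l\varphi_l(x_l),\qquad\Phi^+(x)=\sum_l\varphi_l(x_l+1).
\end{equation*}
Since $\varphi_l(0)=\varphi_l(s_l+1)=0$, counting the pairs $(x-e_l,x)$ with weight $\varphi_l(x_l)$ gives $f(t)\bE_t\Phi=f(t-1)\bE_{t-1}\Phi^+$. The same holds with $t+1$ in place of $t$. Therefore
\begin{equation}\label{tworatio}
\frac{f(t)^2}{f(t-1)f(t+1)}=\frac{\bE_{t-1}\Phi^+}{\bE_t\Phi^+}\cdot\frac{\bE_{t+1}\Phi}{\bE_t\Phi}.
\end{equation}

As $f_l$ is log-concave, $x_l$ increases with $t$ in the likelihood ratio order, and hence stochastically; compare Efron \cite{Efron}. The means of the coordinates increase by a total of $1$ when $t$ increases by $1$. Each $\varphi_l$ is $1$-Lipschitz, so each numerator in \eqref{tworatio} exceeds its denominator by at most $1$.

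It remains to bound the denominators from below. For $y\le s_l/2$ we have $\varphi_l(y)=y$. On the integers in $(s_l/2,s_l]$, the function $3\varphi_l(y)-y=3s_l+3-4y$ is decreasing and has positive average. By (ii) and Chebyshev's sum inequality, this range contributes a non-negative amount to $\bE_t[3\varphi_l(x_l)-x_l]$. Thus $\bE_t\Phi\ge t/3$. Also $\varphi_l(y+1)-\varphi_l(y)=\operatorname{sign}(s_l-2y)$, so (i) gives $\bE_t\Phi^+\ge\bE_t\Phi$. Hence \eqref{tworatio} is at most $(1+3/t)^2\le e^{6/t}$. \qed

\section{Stability of the typical table.}\label{appB}

We prove Proposition~\ref{stable}. Put $\Delta_{ij}=\tilde\theta_{ij}-\theta_{ij}$ and $D_{ij}=G(\theta_{ij})-G(\tilde\theta_{ij})$. These have the same sign, and $D$ has zero row and column sums. For a real number $t$ different from all $u_i$ and $v_j$, put $\chi_{ij}=1\{u_i>t\}-1\{v_j>t\}$. Then
\begin{equation}\label{cut}
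\sum_{i,j}\chi_{ij}D_{ij}=0.
\end{equation}
Say that a cell \emph{crosses} $t$ if $\chi_{ij}\ne0$. For such a cell,
\begin{equation}\label{cross}
\chi_{ij}\Delta_{ij}=|u_i-v_j|+\chi_{ij}\varepsilon_{ij}\ge-\eta.
\end{equation}
We shall partition the cells into a core and blocks. For $t$ outside a short exceptional set, every part that contains a crossing cell will contribute a positive amount to \eqref{cut}.

\medskip
\noindent\emph{The partition.} Shifting $a$ and $b$ in opposite directions, we may assume that $\min a_i=\min b_j=\theta_{\min}/2$. Put $\Gamma=35$, $P=5\Gamma^2$, $Q=\sqrt{6P}$ and $\eta_0=1/Q$. Let $s_0\le1$ be the power of two with $Q\eta\le s_0<2Q\eta$.

The \emph{core} consists of the cells with $\max(a_i,b_j)<s_0$. Any other cell has a \emph{scale} $s$, the largest number in $\{s_0,2s_0,\dots,1\}$ that does not exceed $\max(a_i,b_j)$. Split the cells of scale $s$ according as $a_i\ge s$ or $a_i<s$. Each of the two resulting \emph{blocks} is the product of a set of rows and a set of columns. In a block of scale $s$ we have $\theta_{ij}\ge s$, and also $\theta_{ij}<4s$ if $s<1$.

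\medskip
\noindent\emph{A block.} Fix a non-empty block of scale $s$. Put $w_{ij}=e^{-a_i}e^{-b_j}/s^2$ and $\epsilon_s=3\eta^2/s$. Our choice of $Q$ gives $P\epsilon_s\le s/2$ and $\eta\le s/2$. If $|\theta'-\theta_{ij}|\le s/2$, then $s/3\le1-e^{-\theta'}\le9s/2$, and so
\begin{equation}\label{slope}
w_{ij}/\Gamma\le-G'(\theta')=\frac{e^{-\theta'}}{(1-e^{-\theta'})^2}\le\Gamma w_{ij}.
\end{equation}

Consider a crossing cell of the block. If $|\Delta_{ij}|>s/2$, then \eqref{cross} forces $\chi_{ij}\Delta_{ij}>s/2$. Otherwise $\tilde\theta_{ij}\ge s/2$, so $|\varepsilon_{ij}|\le\epsilon_s$ and $\chi_{ij}\Delta_{ij}\ge|u_i-v_j|-\epsilon_s$. Call the crossing cell \emph{long} if $|u_i-v_j|\ge(P+1)\epsilon_s$. By \eqref{slope} and the monotonicity of $G$,
\begin{equation}\label{long}
\chi_{ij}D_{ij}\ge-\Gamma w_{ij}\epsilon_s\quad\text{for all crossing cells},\qquad\chi_{ij}D_{ij}\ge Pw_{ij}\epsilon_s/\Gamma\quad\text{for long cells}.
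\end{equation}

Normalize the weights $w_{ij}$ to a product probability measure on the block. Let $u^*$ and $v^*$ be medians of $u_i$ and $v_j$ under it. Suppose that $t$ is farther than $(P+1)\epsilon_s$ from both. Let $p$ be the mass of the rows on the opposite side of $t$ from $v^*$, and $p'$ the mass of the columns on the opposite side of $t$ from $u^*$. Pairing these lines with the lines at or beyond the corresponding median shows that the long cells have mass at least $\max(p,p')/2$.

If $u^*$ and $v^*$ lie on the same side of $t$, the crossing cells have mass at most $p+p'$. If they lie on opposite sides, then $p\ge1/2$. In either case, the long cells carry at least a quarter of the mass of the crossing cells. Since $P/(4\Gamma)>\Gamma$, it follows from \eqref{long} that the block contributes a positive amount to \eqref{cut} whenever it contains a crossing cell. The excluded values of $t$ have Lebesgue measure at most $4(P+1)\epsilon_s$.

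\medskip
\noindent\emph{The core.} The core is also a product set; suppose it is non-empty. On it $\theta_{ij}<4Q\eta$ and $\tilde\theta_{ij}>0$, so $u_i-v_j>-(4Q+1)\eta$. Let $u^\circ$ be the least $u_i$ over the rows of the core. Then $v_j<u^\circ+(4Q+1)\eta$ for all its columns.

If a crossing cell of the core has $\chi_{ij}D_{ij}\le0$, then $|u_i-v_j|\le\eta$ by \eqref{cross}. In that case $t$ is within $\eta$ of both $u_i$ and $v_j$, so $u^\circ-\eta\le t\le u^\circ+(4Q+2)\eta$. For $t$ outside this interval, every crossing cell of the core contributes a positive amount to \eqref{cut}.

\medskip
\noindent\emph{Conclusion.} If $t$ lies strictly between some $u_i$ and some $v_j$, then the cell $(i,j)$ crosses $t$. By \eqref{cut}, almost every such $t$ must belong to one of the excluded sets. Hence
\begin{equation*}
|u_i-v_j|\le(4Q+3)\,\eta\,1\{\text{the core is non-empty}\}+8(P+1)\sum_s\epsilon_s,
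\end{equation*}
where the sum runs over the scales that occur. All scales are at least $Q\eta$, so the sum is $O(\eta)$. A scale $s<1$ occurs only if $s>\theta_{\min}/4$, so the sum is also $O(\eta^2(1+1/\theta_{\min}))$. Finally, if the core is non-empty, then $\theta_{\min}<4Q\eta$, so $\eta=O(\eta^2/\theta_{\min})$. \qed

\end{document}
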